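\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\title{A short construction of uncountably many groups\\ acting uniformly properly on hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kropholler and Vankov found an uncountable family of finitely generated groups with uniformly proper actions on hyperbolic spaces, of which at most countably many are virtually torsion-free. We give a short proof of their theorem using explicit presentations. The only results quoted in the proof are Greendlinger's lemma and the fact that a linear isoperimetric inequality implies hyperbolicity.
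\end{abstract}

\section{Introduction}

Every countable group acts properly on some Gromov hyperbolic space, for example on a combinatorial horoball \cite{groves}.
Coulon and Osin \cite{coulonosin} proposed the following more restrictive condition.

\begin{definition}
An isometric action of a group $G$ on a metric space $X$ is {\em uniformly proper} if, for each $r>0$,
$$\sup_{y\in X}\,|\{g\in G\mid d(y,gy)\leq r\}|<\infty.$$
\end{definition}

Subgroups of hyperbolic groups have such actions on hyperbolic spaces.
Coulon and Osin gave an example with such an action that is not residually finite.
Building on \cite{kropholler}, Kropholler and Vankov \cite[Theorem 1.2]{kv} proved that there is an uncountable family of finitely generated examples, at most countably many of which are virtually torsion-free.
We reprove this with a different family, for which everything can be checked by hand.

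Given $W\subset\Z$, put $e_n=7$ for $n\in W$ and $e_n=11$ for $n\notin W$, and let
\begin{equation}\label{eq:pres}
H_W=\big\langle\, x_n\ (n\in\Z)\ \big|\ x_n\,x_{n+1}x_{n-1}\,x_{n+2}x_{n-2}\cdots x_{n+12}x_{n-12},\ \ x_n^{e_n}\ \ (n\in\Z)\,\big\rangle.
\end{equation}
Call $W$ {\em periodic} if $W+m=W$ for some integer $m>0$.

\begin{theorem}\label{mainthm}
Each group $H_W$ is finitely generated and acts freely and uniformly properly on a $4$-regular hyperbolic graph.
These groups fall into $2^{\aleph_0}$ isomorphism classes.
If $H_W$ is virtually torsion-free, then $W$ is periodic, so this happens for at most countably many $W$.
\end{theorem}

The idea is to read the first relator in \eqref{eq:pres} as a recurrence that can be run in both directions.
Any $24$ consecutive generators determine all the others.
This gives finite generation, and it forces the sequence $(x_n)$ to become periodic in every finite quotient.
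To get an action, we place the generators as loops along a line.
The letters of the relator are ordered so that the jumps between successive indices are all different, which makes the resulting complex satisfy a small cancellation condition.

The plan of varying exponents along a complex that lies over a line comes from \cite{kv}.
There it is carried out with a square complex built from a sizeable graph, Moussong's hyperbolicity criterion, Bestvina--Brady Morse theory and branched covers, and torsion is detected by retractions onto links.
Here those steps are replaced by the recurrence and one estimate on pieces.

Several other ideas are borrowed.
Small cancellation was used by Rips \cite{rips} to produce exotic finitely generated subgroups of hyperbolic groups, and by Brown and Leary \cite{brownleary} as a substitute for Morse theory in constructing groups of type $FP$.
Solving a relator for its highest and lowest letters is a classical device from one-relator groups; compare \cite{brown}.
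Coulon and Osin \cite{coulonosin} obstruct finite quotients by giving different prime orders to two elements that are conjugate in every such quotient.
We count isomorphism classes as in \cite{leary,kropholler,kv}.
The periodicity condition is modelled on results for generalised Bestvina--Brady groups \cite{vankov,learyvankov} and on \cite[Conjecture 1.3]{kv}; that conjecture concerns the groups of \cite{kv}, and we make no claim about it.

A hyperbolic group that is not residually finite has recently been announced \cite{openai}.
By \cite{kapovichwise}, this implies that some hyperbolic group is not virtually torsion-free.
We do not use these results.

Section 2 builds a $2$-complex with fundamental group $H_W$ and verifies the small cancellation condition.
Section 3 deduces the uniformly proper action.
Section 4 proves finite generation and counts the groups, and Section 5 proves the periodicity criterion.

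\section{A construction of a small cancellation complex}

Let $L$ be the $4$-regular graph with vertex set $\Z$ that has, for each $n$, a loop $x_n$ at $n$ and an edge $t_n$ from $n$ to $n+1$.
The edges $t_n$ form a line $T$.
Write $\tau(i,j)$ for the shortest path in $T$ from $i$ to $j$.
We identify edge paths in $L$ with the words they spell in the free group $F$ on all the $x_n$ and $t_n$, and we call the letters $x_n^{\pm1}$ {\em $x$-letters}.

Let $\gamma_n$ be the closed path that goes round the loops $x_n,x_{n+1},x_{n-1},\dots,x_{n+12},x_{n-12}$ in this order, moving along $T$ in between:
$$\gamma_n=x_n\,\tau(n,n+1)\,x_{n+1}\,\tau(n+1,n-1)\,x_{n-1}\cdots x_{n+12}\,\tau(n+12,n-12)\,x_{n-12}\,\tau(n-12,n).$$
The {\em jumps} $j-i$ of its $25$ segments $\tau(i,j)$ are
\begin{equation}\label{eq:jumps}
1,\ -2,\ 3,\ -4,\ \dots,\ 23,\ -24,\ 12.
\end{equation}
These are non-zero and pairwise distinct.
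The word $\gamma_n$ is cyclically reduced, and its length is $25+(1+\dots+24)+12=337$.

Let $Z_W$ be obtained from $L$ by attaching a $2$-cell along each $\gamma_n$ and each $x_n^{e_n}$.
Collapsing the maximal tree $T$ gives the presentation \eqref{eq:pres}, so $\pi_1(Z_W)=H_W$.

Let $R$ be a set of cyclically reduced words in a free group, closed under inversion and cyclic permutation.
A {\em piece} is a common prefix of two distinct words of $R$.
The set $R$ satisfies $C'(1/6)$ if $|u|<|w|/6$ whenever a piece $u$ is a prefix of $w\in R$.
Let $R_W\subset F$ consist of the cyclic permutations of the words $\gamma_n^{\pm1}$ and $x_n^{\pm e_n}$, for $n\in\Z$.

\begin{proposition}\label{prop:sc}
The set $R_W$ satisfies $C'(1/6)$.
\end{proposition}
\begin{proof}
We claim that a word $w\in R_W$ is determined by its prefix ending at the second $x$-letter.
This prefix has the form $\sigma\, x_i^{\epsilon}\,\tau(i,j)\,x_j^{\epsilon}$, where $\sigma$ is a possibly empty path in $T$ and $\epsilon=\pm1$.
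If $i=j$, then $w=x_i^{\epsilon e_i}$.
Otherwise $w$ is a cyclic permutation of some $\gamma_n^{\epsilon}$, and $\epsilon(j-i)$ occurs exactly once in \eqref{eq:jumps}.
This tells us which of the $25$ segments of $\gamma_n^\epsilon$ is $\tau(i,j)$.
Then $i$ determines $n$, and $|\sigma|$ determines the cyclic permutation, which proves the claim.

Hence a piece contains at most one $x$-letter.
A piece in $x_n^{\pm e_n}$ therefore has length at most $1<7/6$.
A piece in a cyclic permutation of $\gamma_n^{\pm1}$ has length at most $24+1+24=49<337/6$.
\end{proof}

We use Greendlinger's lemma in the following form, in which neither the basis nor $R$ need be finite.

\begin{theorem}[{\cite[Theorem V.4.4]{lyndonschupp}}]\label{thm:greendlinger}
If $R$ satisfies $C'(1/6)$, then every non-empty reduced word in the normal closure of $R$ has a subword $u$ such that $uv$ is a word of $R$ for some word $v$ with $|v|<|u|$.
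\end{theorem}

Identifying all the vertices of $Z_W$ gives a presentation complex for $F/\langle\!\langle R_W\rangle\!\rangle$, so a null-homotopic edge loop in $Z_W$ spells a word in the normal closure of $R_W$.
Thus Theorem~\ref{thm:greendlinger} applies to every non-empty reduced edge loop that is null-homotopic in $Z_W$.

\begin{corollary}\label{cor:order}
The element $x_n$ has order exactly $e_n$ in $H_W$.
\end{corollary}
\begin{proof}
Words of $R_W$ have length at least $7$, so the one-letter loop $x_n$ cannot contain more than half of one.
Hence $x_n\neq1$ in $H_W$.
Since $x_n^{e_n}=1$ and $e_n$ is prime, the order is $e_n$.
\end{proof}

\section{The action on a hyperbolic graph}

Let $X_W$ be the $1$-skeleton of the universal cover $\widetilde{Z_W}$, with edges of length $1$.
It is a connected $4$-regular graph on which $H_W$ acts freely by deck transformations.
We recall Gromov's isoperimetric criterion, which does not require a cocompact action.

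\begin{theorem}[{\cite[Proposition 2.23]{groves}; see also \cite[Theorem III.H.2.9]{bh}}]\label{thm:isop}
Let $Y$ be a simply connected $2$-complex whose $2$-cells are attached along edge loops of bounded length.
Suppose there is a constant $K$ such that every edge loop of length $\ell$ can be filled by a combinatorial disk with at most $K\ell$ two-cells.
Then the $1$-skeleton of $Y$ is hyperbolic.
\end{theorem}

\begin{proposition}\label{prop:action}
The graph $X_W$ is hyperbolic, and the action of $H_W$ on it is uniformly proper.
\end{proposition}
\begin{proof}
We run Dehn's algorithm.
Let $c$ be an edge loop of length $\ell>0$ in $\widetilde{Z_W}$.
If $c$ has a backtrack, deleting it shortens $c$.
If not, the projection of $c$ to $Z_W$ is reduced and null-homotopic, so it has a subpath $u$ with $uv\in R_W$ and $|v|<|u|$.
The loop $uv$ is the boundary of a $2$-cell of $Z_W$.
Lift this cell so that $u$ lifts to the corresponding subpath of $c$.
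Pushing $c$ across the lifted cell replaces $u$ by $v^{-1}$, and again shortens $c$.
By induction, $c$ can be filled with at most $\ell$ two-cells.
All attaching loops have length at most $337$, so $X_W$ is hyperbolic by Theorem~\ref{thm:isop}.

Now let $y\in X_W$, and choose a vertex $z$ with $d(y,z)\leq 1/2$.
If $d(y,gy)\leq r$, then $gz$ is one of the at most $5^{r+1}$ vertices within distance $r+1$ of $z$.
As the action is free, $gz$ determines $g$.
So there are at most $5^{r+1}$ such elements $g$, whatever the point $y$.
\end{proof}

\section{Finite generation and uncountably many groups}

The rest of the argument uses only Corollary~\ref{cor:order} and the recurrence, which we record as follows.

\begin{lemma}\label{lem:rec}
There are words $u_k$ $(k\in\Z)$ in $24$ variables, independent of $W$, such that
$$x_{m+k}=u_k(x_{m+1},\dots,x_{m+24})$$
holds in $H_W$ for all $m,k\in\Z$.
In particular, $H_W$ is generated by $x_1,\dots,x_{24}$.
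\end{lemma}
\begin{proof}
The first relator in \eqref{eq:pres} contains each of $x_{n-12},\dots,x_{n+12}$ exactly once.
Solving it for $x_{n+12}$ expresses each generator as a word in the preceding $24$, and solving it for $x_{n-12}$ expresses each generator as a word in the following $24$.
These two words depend on neither $n$ nor $W$.
Take $u_1,\dots,u_{24}$ to be the variables themselves, and induct upwards and downwards on $k$.
\end{proof}

\begin{proposition}\label{prop:count}
For any countable group $G$, there are only countably many $W$ such that $H_W$ embeds in $G$.
Consequently, the groups $H_W$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{proposition}
\begin{proof}
If $\phi\colon H_W\to G$ is an embedding, then Corollary~\ref{cor:order} and Lemma~\ref{lem:rec} give
$$W=\{k\in\Z\mid u_k(\phi(x_1),\dots,\phi(x_{24}))^7=1\}.$$
So $W$ is determined by an element of the countable set $G^{24}$.
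In particular, each isomorphism class accounts for only countably many of the $2^{\aleph_0}$ subsets of $\Z$.
\end{proof}

As there are only countably many hyperbolic groups, we also recover the consequence drawn in \cite{kv}: for all but countably many $W$, the group $H_W$ embeds in no hyperbolic group.

\section{A periodicity criterion}

\begin{proposition}\label{prop:periodic}
If $H_W$ is virtually torsion-free, then $W$ is periodic.
\end{proposition}
\begin{proof}
The normal core of a torsion-free subgroup of finite index is the kernel of a homomorphism $\phi$ from $H_W$ to a finite group.
This kernel is torsion-free, so $\phi(x_n)$ has order $e_n$ by Corollary~\ref{cor:order}.

The tuple $(\phi(x_{m+1}),\dots,\phi(x_{m+24}))$ takes only finitely many values as $m$ varies, so it takes the same value at some $m<m'$.
By Lemma~\ref{lem:rec}, $\phi(x_{m+k})=\phi(x_{m'+k})$ for every $k\in\Z$.
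Comparing orders gives $e_{m+k}=e_{m'+k}$ for every $k$, that is, $W+(m'-m)=W$.
\end{proof}

Exactly $2^m$ subsets of $\Z$ are invariant under translation by $m>0$, so there are only countably many periodic sets.
Theorem~\ref{mainthm} now follows from Lemma~\ref{lem:rec} and Propositions~\ref{prop:action}, \ref{prop:count} and \ref{prop:periodic}.

The criterion also supplies explicit examples.
A non-empty subset of $\N$ is never periodic, so these subsets give $2^{\aleph_0}$ isomorphism classes of groups $H_W$, none of which is virtually torsion-free.

\end{document}
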